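\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\R_+}
\newcommand{\G}{\mathcal G}
\newcommand{\ind}{\mathbf 1}
\newcommand{\SR}{{\mathscr S}(\R)}
\newcommand{\SprimeR}{{\mathscr S}'(\R)}
\newcommand{\Ga}{G^{(\alpha)}}
\newcommand{\sgn}{\operatorname{sgn}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{\textbf{A short proof of the generalized central limit theorem
for critical marked Hawkes processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Talarczyk's stable limit theorem for critical marked
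Hawkes processes with a heavy tailed kernel and heavy tailed marks. One
truncation inequality, applied twice, shows that the centered counting process
is close in $L^1$ to a sum of the centered i.i.d.\ marks with deterministic
weights. The characteristic function of this sum is a product. Its limit gives
both the convergence in the space of tempered distributions and the convergence
of finite dimensional distributions. We also show that the convergence holds in
the Skorokhod space without the regularity condition on the resolvent that was
needed before.
\end{abstract}

\section{Introduction}\label{sec:intro}

A Hawkes process \cite{Hawkes} counts events each of which raises the rate of
later events. In the marked version considered here, the event at time $\tau_k$
receives a mark $\eta_k\ge0$, drawn from a law $\nu$ independently of the past,
and the counting process $N$ has intensity
\begin{equation}\label{e:intensity}
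 \Lambda(t)=\mu+\sum_{\tau_k<t}\eta_k\varphi(t-\tau_k).
\end{equation}
We take $\varphi$ to be a probability density and $\nu$ to have mean $1$, which
makes the process critical. The problem is to find the limit of
$(N(Tt)-EN(Tt))/F_T$ as $T\to\infty$, for a suitable norming $F_T$.

For subcritical processes without marks, Gaussian limits were obtained by Hawkes
and Oakes \cite{HawkesOakes} and by Bacry, Delattre, Hoffmann and Muzy
\cite{BDHM}. Jaisson and Rosenbaum \cite{JR} studied nearly critical processes.
Horst and Xu \cite{HorstXu} treated the critical process without marks. When
$\int_t^\infty\varphi$ is of order $t^{-\alpha}$, $0<\alpha<1$, their limit is a
Gaussian process with dependent increments.

Talarczyk \cite[Theorem 2.7]{T} added marks whose tail is of order
$x^{-1-\beta}$, $\alpha<\beta<1$, and proved that the limit is then a multiple of
the $(1+\beta)$-stable process
\[
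 \int_0^t u^{\frac{\alpha}{1+\beta}}(t-u)^\alpha L_{1+\beta}(du).
\]
The range $\alpha\ge\beta$, where the behavior is different, is the subject of
\cite{T2}. The proof in \cite{T} is the only one we know. It starts from a
nonlinear integral equation for the Laplace functional of $N$. The solution is
compared with that of the linearized equation through a chain of weighted
pointwise estimates, and a further argument leads from nonnegative to signed test
functions.

We prove the same theorem, with the same assumptions and constants, by a linear
argument. Let $S_n=\sum_{k\le n}(\eta_k-1)$, let $m(t)=EN(t)$, and let $R$ be the
resolvent of $\varphi$. Up to a negligible square integrable term, $N-m$ is the
convolution $R*S_{N(\cdot)}$. Truncation of the marks gives
\[
 E|S_{N(t)}-S_n|\le C\big(E|N(t)-n|\big)^{1/(1+\beta)}.
\]
With $n=0$ this bounds $N-m$. With $n=\lfloor m(t)\rfloor$ it then allows us to
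replace the random index $N(t)$ by $\lfloor m(t)\rfloor$. What remains is a
weighted sum of i.i.d.\ random variables. Beyond elementary probability, the
proof uses only the classical asymptotics of a renewal function and L\'evy's
continuity theorem in $\SprimeR$.

The same decomposition gives convergence in the Skorokhod space under the
assumptions of the main theorem alone. In \cite[Theorem 2.10]{T} this was proved
under an extra H\"older type condition, and the general case was left open.

The individual tools are known. Representations of Hawkes processes through the
resolvent are used in \cite{BDHM,JR,HorstXu} and, with marks, in
\cite{HorstXuMarked}. Among the earlier approaches, that of \cite{HorstXu} is
the closest to ours. Building martingales from the individuals of a branching
process taken in order of birth goes back to Nerman \cite{Nerman}. Replacing a
random index by a deterministic one is Anscombe's idea \cite{Anscombe}; see
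\cite{BWZ} for its use with subcritical cluster processes. The inequality above
is an elementary relative of the bounds for stopped sums of Klass \cite{Klass}.
Deducing a functional limit theorem by convolution with a regularly varying
function is the method of Iksanov \cite{Iksanov} for renewal shot noise. Our
contribution is the approximation in Proposition \ref{prop:approx}, the proof
that results from it, and the removal of the extra condition.

Section \ref{sec:results} describes the model and states the results. In Section
\ref{sec:decomp} we compute the mean of $N$ and decompose $N-m$. The results are
proved in Section \ref{sec:proofs}.

\section{Results}\label{sec:results}

As in \cite{T}, we define the process by its branching representation.

\medskip
\textbf{Basic assumptions and notation.}
Fix $\mu>0$, a function $\varphi$ and a measure $\nu$ as follows.

\begin{assumption}\label{ass:phi}
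$\varphi$ is a probability density on $\Rp$, and
$t^\alpha\int_t^\infty\varphi(s)ds\to c_\varphi$ as $t\to\infty$, for some
$\alpha\in(0,1)$ and $c_\varphi>0$.
\end{assumption}

\begin{assumption}\label{ass:nu}
$\nu$ is a probability measure on $\Rp$ with mean $1$, and
$x^{1+\beta}\nu((x,\infty))\to c_\nu$ as $x\to\infty$, for some $\beta\in(0,1)$
and $c_\nu>0$.
\end{assumption}

Immigrant particles are born at the times of a Poisson process on $\Rp$ with rate
$\mu$. Every particle, independently of the others, draws a mark $\eta$ from
$\nu$. Given $\eta$, it has children after delays which form a Poisson point
process with intensity $\eta\varphi(s)ds$. Let $N$ be the point measure of the
birth times in all generations and $N(t)=N([0,t])$. This is the process with
intensity \eqref{e:intensity}; see \cite{HawkesOakes} and
\cite[Example 6.4(c)]{DVJ}.

We will see in Section \ref{sec:decomp} that $EN(t)<\infty$. Birth times are
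a.s.\ distinct, because the delays have a density. So we can number the particles
in order of birth, with birth times $\tau_1<\tau_2<\dots$ and marks
$\eta_1,\eta_2,\dots$. We write
\begin{equation}\label{e:notation}
 S_n=\sum_{k=1}^n(\eta_k-1),\qquad p=1+\beta,\qquad
 H=\alpha+\frac{1+\alpha}{p},\qquad \kappa=\frac{c_\nu}{\beta}\Gamma(1-\beta).
\end{equation}
Convolution on $\Rp$ is denoted by $*$. The letter $C$ stands for finite
constants which may depend on the model and on a fixed test function.

\medskip
\textbf{Stable L\'evy process.}
For $\theta\in\R$ let
\[
 \psi(\theta)=(-i\theta)^p
 =\cos\frac{\pi p}2\;|\theta|^p\Big(1-i(\sgn\theta)\tan\frac{\pi p}2\Big).
\]
Then $|\psi(\theta)|=|\theta|^p$ and $\psi(a\theta)=a^p\psi(\theta)$ for $a\ge0$.
Note that $\cos(\pi p/2)<0$. Let $L_{1+\beta}$ be the standard $p$-stable L\'evy
process totally skewed to the right. For $g\in L^p(\Rp)$ we have, by
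\cite[(3.2.2)]{ST},
\begin{equation}\label{e:stable}
 E\exp\Big\{i\int_0^\infty g(u)L_{1+\beta}(du)\Big\}
 =\exp\Big\{\frac1{|\cos(\pi p/2)|}\int_0^\infty\psi(g(u))du\Big\}.
\end{equation}

\textbf{The resolvent.}
Let $R=\sum_{j\ge1}\varphi^{*j}$, $I_R(t)=\int_0^tR(s)ds$ and
$I_\varphi(t)=\int_0^t\varphi(s)ds$, with $I_R(t)=I_\varphi(t)=0$ for $t<0$. Thus
$I_R$ is the renewal function of $\varphi$. A classical consequence of Karamata's
Tauberian theorem \cite[(8.6.3)]{BGT} is that, under Assumption \ref{ass:phi},
\begin{equation}\label{e:IR}
 \lim_{t\to\infty}\frac{I_R(t)}{t^\alpha}
 =c_\alpha:=\frac1{c_\varphi\Gamma(1+\alpha)\Gamma(1-\alpha)}.
\end{equation}
Put $m(t)=\mu\int_0^t(1+I_R(s))ds$; this will turn out to be $EN(t)$. Since $I_R$
is nondecreasing, \eqref{e:IR} gives
\begin{equation}\label{e:growth}
 1+I_R(t)\le C(1+t)^\alpha,\qquad m(t)\le C(1+t)^{1+\alpha},\qquad t\ge0.
\end{equation}

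\textbf{Normalized random field.}
For $T\ge1$ let $F_T=T^H=T^{\frac{1+\alpha(2+\beta)}{1+\beta}}$ and
\[
 \langle X_T,f\rangle=\frac1{F_T}\int_{\Rp}f(s/T)\,(N-EN)(ds),\qquad
 X_T(t)=\frac{N(Tt)-EN(Tt)}{F_T}.
\]
The limit is described in terms of the potential
$\Ga f(x)=\int_0^\infty f(x+s)s^{\alpha-1}ds$.

Our first result says that the fluctuations of $N$ are those produced by the
marks, with the $k$-th mark placed at the deterministic time $t_k$ defined by
$m(t_k)=k$.

\begin{prop}\label{prop:approx}
Suppose that Assumptions \ref{ass:phi} and \ref{ass:nu} hold with $\alpha<\beta$,
and let
\[
 Y(t)=\sum_{k\ge1}(\eta_k-1)I_R(t-t_k).
\]
There is $H'\in(0,H)$ such that
\[
 E|N(t)-EN(t)-Y(t)|\le C(1+t)^{H'},\qquad t\ge0.
\]
\end{prop}

From it we deduce the main theorem.

\begin{thm}[Talarczyk {\cite[Theorem 2.7]{T}}]\label{thm:main}
Suppose that Assumptions \ref{ass:phi} and \ref{ass:nu} hold with $\alpha<\beta$,
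and put
\[
 K=\frac{c_\nu}\beta\Gamma(1-\beta)c_\alpha^{2+\beta}\alpha^{1+\beta},\qquad
 \sigma=\big(\mu K|\cos(\pi p/2)|\big)^{1/p}.
\]
a) As $T\to\infty$, $X_T$ converges in law in $\SprimeR$ to the
$(1+\beta)$-stable random variable $X$ with
\begin{equation}\label{e:char}
 Ee^{i\langle X,f\rangle}
 =\exp\Big\{\mu K\int_0^\infty\psi\big(\Ga f(x)\big)x^\alpha dx\Big\},
 \qquad f\in\SR.
\end{equation}
b) The finite dimensional distributions of $(X_T(t))_{t\ge0}$ converge to those
of $\frac\sigma\alpha\zeta$, where
\[
 \zeta_t=\int_0^tu^{\frac\alpha{1+\beta}}(t-u)^\alpha L_{1+\beta}(du).
\]
\end{thm}

The next theorem is a supplement, and is not used in the proof of Theorem
\ref{thm:main}. It removes from \cite[Theorem 2.10]{T} the hypothesis that the
functions $t\mapsto T^{-\alpha}I_R(Tt)$ are locally H\"older continuous,
uniformly in large $T$.

\begin{thm}\label{thm:functional}
Under the assumptions of Theorem \ref{thm:main}, $\zeta$ has a continuous
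version, and the convergence in part b) holds in law in $D([0,\infty))$ with the
$J_1$ topology.
\end{thm}

\section{Mean and decomposition}\label{sec:decomp}

The immigrants have mean density $\mu$. Since $\nu$ has mean $1$, the delays of
the children of one particle have mean density $\varphi$. Hence generation
$j\ge1$ has mean density $\mu\int_0^t\varphi^{*j}(s)ds$ at time $t$, and summing
over the generations gives
\begin{equation}\label{e:mean}
 EN(t)=m(t).
\end{equation}
By \eqref{e:growth}, $E\int(1+t)^{-3}N(dt)<\infty$. In particular $X_T$ takes
values in $\SprimeR$.

Let $\Pi_0(t)$ be the number of immigrants up to time $t$. For $k\ge1$ let
$\Pi_k(s)$ be the number of children of the $k$-th particle with delay at most
$s$, and let $\G_k$ be generated by $\Pi_0$ and the pairs $(\eta_j,\Pi_j)$,
$1\le j\le k$. Let $\G_0$ be generated by $\Pi_0$. The $k$-th particle is the
earliest one not yet numbered among the immigrants and the children of the first
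$k-1$ particles. It is thus selected without looking at its own mark or
offspring, and so
\begin{equation}\label{e:order}
 \begin{gathered}
 \tau_k\text{ is $\G_{k-1}$-measurable,}\\
 (\eta_k,\Pi_k)\text{ is independent of $\G_{k-1}$ and has the law prescribed
 for one particle.}
 \end{gathered}
\end{equation}
(Formally, attach i.i.d.\ pairs $(\eta,\Pi)$ to all genealogical labels. The
event that the first $k$ particles have labels $v_1,\dots,v_k$ depends only on
$\Pi_0$ and the pairs attached to $v_1,\dots,v_{k-1}$. Now sum over the labels.)
In particular, $\eta_1,\eta_2,\dots$ are i.i.d.\ with law $\nu$.

\begin{prop}\label{prop:decomp}
Let $W(t)=S_{N(t)}$ and $M(t)=N(t)-\mu t-\sum_k\eta_kI_\varphi(t-\tau_k)$. Then
$EM(t)^2\le m(t)$ and
\begin{equation}\label{e:decomp}
 N-m=M+R*M+R*W.
\end{equation}
\end{prop}

\begin{proof}
Every particle is an immigrant or a child, so
$N(t)=\Pi_0(t)+\sum_{k\ge1}\Pi_k(t-\tau_k)$. Hence $M(t)=\sum_{k\ge0}D_k$, where
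\[
 D_0=\Pi_0(t)-\mu t,\qquad D_k=\Pi_k(t-\tau_k)-\eta_kI_\varphi(t-\tau_k).
\]
By \eqref{e:order}, given $\G_{k-1}$ and $\eta_k$, the variable $\Pi_k(t-\tau_k)$
is Poisson with mean $\eta_kI_\varphi(t-\tau_k)$. So the $D_k$ are martingale
differences, with $ED_0^2=E\Pi_0(t)$ and $ED_k^2=E\Pi_k(t-\tau_k)$. Orthogonality
and Fatou's lemma give $EM(t)^2\le\sum_kED_k^2=m(t)$.

Next, let $V(t)=\sum_{\tau_k\le t}\eta_k=N(t)+W(t)$ and $b(t)=\mu t+M(t)+W(t)$.
Both have locally bounded paths. The definition of $M$ reads
\[
 N(t)=\mu t+M(t)+\varphi*V(t),\qquad\text{that is,}\qquad V=b+\varphi*V.
\]
Convolving the second equation with $R$ and using $R*\varphi=R-\varphi$ gives
$\varphi*V=R*b$. Substituting this in the first equation gives \eqref{e:decomp},
because $\mu t+\int_0^tR(s)\mu(t-s)ds=m(t)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Auxiliary lemmas}

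Let $\eta$ have law $\nu$. Both lemmas use that $1<p<2$ and that, by Assumption
\ref{ass:nu}, $P(\eta>x)\le Cx^{-p}$ for all $x>0$.

\begin{lem}\label{lem:index}
For all $t\ge0$ and all integers $n\ge0$,
\[
 E|S_{N(t)}-S_n|\le C\big(E|N(t)-n|\big)^{1/p}.
\]
\end{lem}

\begin{proof}
We may assume that $d=E|N(t)-n|>0$. We have
$S_{N(t)}-S_n=\sum_k\varepsilon_k(\eta_k-1)$, where
$\varepsilon_k=\ind_{\{\tau_k\le t\}}-\ind_{\{k\le n\}}$ is $\G_{k-1}$-measurable
and $\sum_kE\varepsilon_k^2=\sum_kE|\varepsilon_k|=d$. For $a>0$ write
$\eta_k-1=A_k+B_k$, where $A_k$ and $B_k$ are $\eta_k\wedge a$ and $(\eta_k-a)_+$
with their means subtracted. Then
\[
 EA_k^2\le\int_0^a2xP(\eta>x)dx\le Ca^{2-p},\qquad
 E|B_k|\le2\int_a^\infty P(\eta>x)dx\le Ca^{1-p}.
\]
By \eqref{e:order}, $\eta_k$ is independent of $\varepsilon_k$, and the variables
$\varepsilon_kA_k$ are orthogonal. Bounding $\sum_k\varepsilon_kA_k$ in $L^2$ and
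$\sum_k\varepsilon_kB_k$ in $L^1$, we get
\[
 E|S_{N(t)}-S_n|\le C(d\,a^{2-p})^{1/2}+Cd\,a^{1-p}.
\]
Take $a=d^{1/p}$.
\end{proof}

The second lemma is the standard expansion behind the stable central limit
theorem. We include the proof to identify the constant.

\begin{lem}\label{lem:chi}
Let $\chi(\theta)=Ee^{i\theta(\eta-1)}$. Then
$\log\chi(\theta)=\kappa\psi(\theta)+o(|\theta|^p)$ as $\theta\to0$.
\end{lem}

\begin{proof}
By complex conjugation it is enough to let $\theta\downarrow0$. Fubini's theorem
and dominated convergence give
\begin{align*}
 \frac{Ee^{i\theta\eta}-1-i\theta}{\theta^p}
 &=i\int_0^\infty(e^{iy}-1)\frac{P(\eta>y/\theta)}{\theta^p}dy\\
 &\longrightarrow ic_\nu\int_0^\infty(e^{iy}-1)y^{-p}dy=\kappa(-i)^p.
\end{align*}
The last equality is the case $z=-i$ of
$\int_0^\infty(1-e^{-zy})y^{-1-\beta}dy=\beta^{-1}\Gamma(1-\beta)z^\beta$, which
holds for $\operatorname{Re}z\ge0$. Since $e^{-i\theta}(1+i\theta)=1+O(\theta^2)$,
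we obtain $\chi(\theta)=1+\kappa\psi(\theta)+o(\theta^p)$, and the claim follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:approx}}

By Proposition \ref{prop:decomp} and \eqref{e:growth},
\begin{equation}\label{e:M}
 E|M(t)+R*M(t)|\le(1+I_R(t))\,m(t)^{1/2}\le C(1+t)^{\alpha+(1+\alpha)/2}.
\end{equation}
This exponent is smaller than $H$, because $p<2$. Lemma \ref{lem:index} with
$n=0$ gives $E|R*W(t)|\le CI_R(t)m(t)^{1/p}\le C(1+t)^H$. Hence, by
\eqref{e:decomp},
\begin{equation}\label{e:apriori}
 E|N(t)-m(t)|\le C(1+t)^H.
\end{equation}

Now $t_k\le s$ if and only if $k\le\lfloor m(s)\rfloor$, so
$Y(t)=\int_0^tR(t-s)S_{\lfloor m(s)\rfloor}ds$. Lemma \ref{lem:index} with
$n=\lfloor m(s)\rfloor$, together with \eqref{e:apriori}, gives
\begin{equation}\label{e:second}
 E|R*W(t)-Y(t)|\le\int_0^tR(t-s)\,E|S_{N(s)}-S_{\lfloor m(s)\rfloor}|\,ds
 \le C(1+t)^{\alpha+H/p}.
\end{equation}
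This exponent is also smaller than $H=\alpha+(1+\alpha)/p$, because
\[
 1+\alpha-H=\frac{\beta-\alpha}p>0.
\]
The proposition follows from \eqref{e:decomp}, \eqref{e:M} and \eqref{e:second},
with $H'=\alpha+\max\{(1+\alpha)/2,\,H/p\}$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

We treat both parts together. Let $f(x)=\lambda([x,\infty))$ for $x\ge0$, where
$\lambda$ is a finite signed measure on $\Rp$ such that $|\lambda|$ has moments
of all orders. This covers $f\in\SR$, with $\lambda(dt)=-f'(t)dt$, and
$f=\sum_j\theta_j\ind_{[0,s_j]}$, with $\lambda=\sum_j\theta_j\delta_{s_j}$. By
Fubini's theorem,
\begin{equation}\label{e:lambda}
 \langle X_T,f\rangle=\int X_T(t)\lambda(dt),\qquad
 \alpha\Ga f(x)=\int(t-x)_+^\alpha\lambda(dt).
\end{equation}

\textbf{Step 1.} We pass to a sum of independent variables. Let
\[
 Z_T=\frac1{F_T}\int Y(Tt)\lambda(dt)=\sum_{k\ge1}a_{T,k}(\eta_k-1),\qquad
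 a_{T,k}=\frac1{F_T}\int I_R(Tt-t_k)\lambda(dt).
\]
The sum and the integral can be interchanged, and $\sum_k|a_{T,k}|<\infty$,
because $\sum_kI_R(s-t_k)\le m(s)I_R(s)$ grows polynomially in $s$. By
Proposition \ref{prop:approx},
\begin{equation}\label{e:close}
 E|\langle X_T,f\rangle-Z_T|\le CT^{H'-H}\int(1+t)^{H'}|\lambda|(dt)
 \longrightarrow0.
\end{equation}

\textbf{Step 2.} We find the limit of $Ee^{iZ_T}$. For $x>0$ and
$k=\lceil m(Tx)\rceil$ put
\[
 v_T(x)=T^{(1+\alpha)/p}a_{T,k}=\int T^{-\alpha}I_R(Tt-t_k)\lambda(dt).
\]
Since $m'\ge\mu$, we have $Tx\le t_k\le Tx+1/\mu$. So the integrand vanishes for
$t\le x$. By \eqref{e:growth} and \eqref{e:IR}, it is at most $C(1+t)^\alpha$ and
it converges to $c_\alpha(t-x)_+^\alpha$. Therefore
\begin{equation}\label{e:v}
 |v_T(x)|\le C(1+x)^{-2},\qquad v_T(x)\longrightarrow\alpha c_\alpha\Ga f(x).
\end{equation}
In particular $\sup_k|a_{T,k}|\to0$. The marks are i.i.d., so for large $T$ we
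have $Ee^{iZ_T}=\exp\sum_k\log\chi(a_{T,k})$. The substitution $y=m(Tx)$ gives
\begin{align*}
 \sum_{k\ge1}\log\chi(a_{T,k})
 &=\int_0^\infty\log\chi(a_{T,\lceil y\rceil})dy\\
 &=\int_0^\infty T^{1+\alpha}\log\chi\big(T^{-(1+\alpha)/p}v_T(x)\big)\,
 \frac{\mu(1+I_R(Tx))}{T^\alpha}\,dx.
\end{align*}
By Lemma \ref{lem:chi}, \eqref{e:v} and \eqref{e:growth}, for large $T$ the
modulus of the last integrand is at most $C(1+x)^{\alpha-2p}$, which is
integrable. By Lemma \ref{lem:chi}, \eqref{e:v} and \eqref{e:IR}, the integrand
converges to
\[
 \kappa\psi\big(\alpha c_\alpha\Ga f(x)\big)\,\mu c_\alpha x^\alpha
 =\mu K\psi\big(\Ga f(x)\big)x^\alpha.
\]
Dominated convergence and \eqref{e:close} now yield
\begin{equation}\label{e:limit}
 \lim_{T\to\infty}Ee^{i\langle X_T,f\rangle}
 =\exp\Big\{\mu K\int_0^\infty\psi\big(\Ga f(x)\big)x^\alpha dx\Big\}.
\end{equation}

\textbf{Step 3.} For part b), take $f=\sum_j\theta_j\ind_{[0,s_j]}$ with any real
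$\theta_j$. By \eqref{e:lambda},
\[
 \sum_j\theta_jX_T(s_j)=\langle X_T,f\rangle,\qquad
 \frac\sigma\alpha\sum_j\theta_j\zeta_{s_j}
 =\int_0^\infty\sigma u^{\alpha/p}\,\Ga f(u)\,L_{1+\beta}(du).
\]
So \eqref{e:limit} and \eqref{e:stable} show that the joint characteristic
functions converge as required.

For part a) we use L\'evy's continuity theorem in $\SprimeR$, due to Fernique;
see \cite[Theorem 2.3]{BDW}. It states that if the characteristic functionals of
a sequence of $\SprimeR$-valued random variables converge pointwise to a
functional continuous at $0$, then the sequence converges in law to a random
variable with that characteristic functional. Pointwise convergence is
\eqref{e:limit}. Continuity at $0$ follows from
\[
 |\Ga f(x)|\le\frac{\sup_{t\ge0}(1+t)^3|f(t)|}{(1+x)^2}
 \int_0^\infty\frac{s^{\alpha-1}}{1+s}ds,\qquad x\ge0.
\]
Finally, $X$ is $(1+\beta)$-stable because the exponent in \eqref{e:char} is
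positively homogeneous of degree $p$ in $f$.\qed

\begin{rem}
The Poisson law of the offspring was used only to bound $EM(t)^2$. For that bound
it suffices that, given $\eta_k$, the variable $\Pi_k(s)$ has mean
$\eta_kI_\varphi(s)$ and variance at most this mean. This also holds when
$\eta_k$ is the number of children and the delays are i.i.d.\ with density
$\varphi$, since $\Pi_k(s)$ is then conditionally binomial. So the proof of
Theorem \ref{thm:main} applies to any such system whose offspring law satisfies
Assumption \ref{ass:nu}, for example the one in \cite[Theorem 2.14]{T}.
\end{rem}

\subsection{Proof of Theorem \ref{thm:functional}}

By \eqref{e:intensity}, $M(t)=N(t)-\int_0^t\Lambda(s)ds$, which is a martingale
for the history of times and marks. Doob's inequality gives
\[
 E\sup_{s\le t}|M(s)+R*M(s)|\le2(1+I_R(t))\,m(t)^{1/2}=o(t^H),\qquad t\to\infty.
\]
By \eqref{e:decomp} it remains to consider
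\[
 J_T(t):=\frac{R*W(Tt)}{F_T}=\int_0^tx_T\big(y_T(t-s)\big)\,d\rho_T(s),
\]
where
\[
 x_T(u)=\frac{S_{\lfloor T^{1+\alpha}u\rfloor}}{T^{(1+\alpha)/p}},\qquad
 y_T(t)=\frac{N(Tt)}{T^{1+\alpha}},\qquad
 \rho_T(s)=\frac{I_R(Ts)}{T^\alpha}.
\]

By Lemma \ref{lem:chi}, $n^{-1/p}S_n$ converges in law. For sums of i.i.d.\
variables, Skorokhod's theorem \cite[Theorem 2.7]{Skorokhod} states that the
partial sum processes $x_T$ then converge in law, in the $J_1$ topology, to a
L\'evy process $x$. By \eqref{e:IR}, \eqref{e:apriori} and $H<1+\alpha$,
\[
 \rho_T(s)\to\rho(s)=c_\alpha s^\alpha,\qquad
 y_T(t)\to y(t)=\frac{\mu c_\alpha}{1+\alpha}t^{1+\alpha}
 \quad\text{in probability}.
\]
Both convergences are locally uniform, since the functions are monotone and the
limits are continuous. As $y$ is deterministic, $(x_T,y_T)$ converges in law to
$(x,y)$. Fix a sequence $T\to\infty$. By Skorokhod's representation theorem we
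may assume that the convergence is almost sure, and argue pathwise.

Let $q_T(r)=\inf\{s\ge0:\rho_T(s)\ge r\}$, so that $q_T\to q=\rho^{-1}$
pointwise. For every $t\ge0$ and every sequence $s_T\to t$ in $\Rp$ we claim that
\[
 J_T(s_T)=\int_0^{\rho_T(s_T)}x_T\big(y_T(s_T-q_T(r))\big)dr
 \longrightarrow\int_0^{\rho(t)}x\big(y(t-q(r))\big)dr.
\]
Indeed, $J_1$ convergence implies that the $x_T$ are uniformly bounded on compact
sets, and that $x_T(u_T)\to x(u)$ whenever $u_T\to u$ and $x$ is continuous at
$u$. The map $r\mapsto y(t-q(r))$ is injective on $(0,\rho(t))$, so the
integrands converge for all but countably many $r$ in this interval. The claim
follows by bounded convergence.

Convergence along every sequence $s_T\to t$ implies that the limit is continuous
in $t$ and that the convergence is locally uniform. Hence $X_T$ converges in law
in $D([0,\infty))$ to a continuous process. By Theorem \ref{thm:main}b), this
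process is a version of $\frac\sigma\alpha\zeta$.\qed

\end{document}
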